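\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\BigO}{\mathcal{O}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\cost}{\operatorname{cost}}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem{example}[theorem]{Example}

\title[Optimal nonlinear sign gates]{Optimal success probability of nonlinear sign gates in static linear optics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We study heralded single-mode phase gates built from a passive interferometer, an arbitrary ancilla and one measurement, without feed-forward. We express their optimal success probability through an interpolation problem in the Wiener algebra, and we prove that for the gate reversing the sign of the $N$-photon component it is asymptotic to $1/(2\pi N)$. This answers the scaling question of Scheel and Audenaert, whose value $1/N^2$ turns out not to be optimal for any $N \geq 17$.
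\end{abstract}

\maketitle

\section{Introduction}

Let $\Fock_m$ be the Fock space of $m$ optical modes, realized as in \cite{Ba} as the Hilbert space of entire functions on $\mathbb{C}^m$ with orthonormal basis $\ket{\alpha} = z^\alpha/\sqrt{\alpha!}$. The degree $|\alpha|$ is the number of photons. A passive interferometer is a unitary matrix $U$, acting by
\[
	\Gamma(U)f(z) = f(U^\top z).
\]
The map $\Gamma$ is a unitary representation which preserves the degree. On one mode it can only multiply $\ket{k}$ by $\omega^k$, where $|\omega| = 1$. We are interested in the phase gates
\[
	G_a\ket{k} = a_k\ket{k}, \quad |a_k| = 1, \quad 0 \leq k \leq N,
\]
which are \emph{nonlinear}, meaning that $a = (a_0,\dots,a_N)$ is not a geometric progression.

Such a gate can be produced, with some probability, by mixing the signal with auxiliary modes and measuring them. A \emph{scheme} consists of an integer $m \geq 1$, a unitary matrix $U$ of size $1+m$, a density operator $\rho$ on $\Fock_m$ (the ancilla), and an operator $0 \leq Q \leq 1$ on $\Fock_m$ (the event which heralds success). It realizes $G_a$ with probability $p$ if
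\begin{equation}\label{eq.scheme}
	\operatorname{Tr}_{\Fock_m}\left[(1\otimes Q)\Gamma(U)(\sigma\otimes\rho)\Gamma(U)^*\right] = p\, G_a\sigma G_a^*
\end{equation}
for every density operator $\sigma$ on $\operatorname{span}\{\ket{0},\dots,\ket{N}\}$. We speak of a \emph{counting scheme} if $\rho$ is a pure state with a fixed number of photons and $Q$ projects onto the span of some of the vectors $\ket{\alpha}$, so that success is decided by photon counters alone. We write $p(a)$ for the supremum of $p$ over all schemes, and
\[
	p_N = p(1,\dots,1,-1), \quad N \geq 2,
\]
for its value at the \emph{generalized nonlinear sign gate}, which changes the sign of $\ket{N}$ only. Our aim is to find the behavior of $p_N$ for large $N$.

\begin{example}\label{ex.KLM}
For $N = 2$ this is the gate
\[
	y_0\ket{0} + y_1\ket{1} + y_2\ket{2} \mapsto y_0\ket{0} + y_1\ket{1} - y_2\ket{2}
\]
on which Knill, Laflamme and Milburn \cite{KLM} based quantum computation with linear optics. They realized it with probability $1/4$ using one auxiliary photon. Scheel and Audenaert \cite{SA} extended this to probability $1/N^2$ for every $N$, using an ancilla which sends between $0$ and $N-1$ photons to meet the signal.
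\end{example}

For $N = 2$, Knill \cite{Kn03} proved the upper bound $1/2$ for ancillas made of single photons. Scheel and L\"utkenhaus \cite{SL} introduced the model with an arbitrary ancilla and an arbitrary final projection, conjectured that $p_2 = 1/4$, and proposed the study of larger $N$. Eisert \cite{Ei} proved their conjecture by convex duality and also reported the bound $p_3 \leq 1/9$, which again matches Example \ref{ex.KLM}. Scheel and Audenaert asked how the success probability scales with $N$. They treated only the lowest photon numbers, arguing from \cite{SL,Ei} that the maximum is reached there \cite[Sec.~I]{SA}. Later optimizations of heralded gates, whether numerical \cite{Us,Pa} or algebraic \cite{Si}, concern networks of a fixed size. We know of no previous improvement on $p_N \geq 1/N^2$, and of no previous upper bound tending to zero.

We show that the true order is $1/N$ and we find the constant. The upper bound places no restriction on the number of modes, the number of photons or the measurement, while the lower bound is achieved by counting schemes. We also explain why small ancillas suggest the wrong answer: the order $1/N^2$ is correct for ancillas with $\BigO(N)$ photons, and the order $1/N$ requires at least a multiple of $N^{3/2}$ photons. As in \cite{SL,SA}, the ancilla may be entangled and its preparation is not counted in the success probability.

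\section{Results}

For $0 \leq t < 1$, let
\[
	b(w) = b_t(w) = \frac{t-w}{1-tw},
\]
an involution of the unit disc. We define $\cost(a)$ to be the infimum of $\|c\|_1 = \sum_{n \geq 0}|c_n|$ over all $t \in [0,1)$, all $|\zeta| = 1$ and all $c \in \ell^1$ such that
\begin{equation}\label{eq.interp}
	\frac{1}{1-tw}\sum_{n\geq 0} c_n b(w)^n = \sum_{k=0}^N a_k(\zeta w)^k + \BigO(w^{N+1}), \quad w \to 0.
\end{equation}
Condition \eqref{eq.interp} prescribes $N+1$ Taylor coefficients at $z = t$ of the element $\sum c_nz^n$ of the Wiener algebra.

\begin{theorem*}
Every nonlinear phase gate satisfies
\begin{equation}\label{eq.formula}
	p(a) = \cost(a)^{-2},
\end{equation}
and the supremum defining $p(a)$ is unchanged if only counting schemes are allowed. If $a = (1,\dots,1,\gamma)$ for a fixed $\gamma \neq 1$ of modulus one, then
\begin{equation}\label{eq.asymptotic}
	\lim_{N\to\infty} N p(a) = \frac{2}{\pi|1-\gamma|^2}.
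\end{equation}
In particular, $p_N \sim 1/(2\pi N)$.
\end{theorem*}

\begin{remark*}
The reduction to one beam splitter in Step 1 below is due to \cite{SL}. An $\ell^1$ expression for the success probability with $N$ prescribed photon numbers appears in \cite{SA}, and upper bounds by duality appear in \cite{Ei}. The Fourier interferometer in Step 2 is borrowed from the teleportation scheme of \cite{KLM}; see \cite{Ti} for the underlying suppression law and \cite{Ch} for its use in approximate projective measurements. In Step 3, the use of stationary phase for powers of $b$, with a factor $1-w^2$ to damp the turning points, follows work of Szehr and Zarouf \cite{SZ} on Sch\"affer's conjecture. Step 4 leads to a weighted Chebyshev problem of the kind studied in \cite{LS}, and we prove the estimate we need directly.
\end{remark*}

\begin{proof}
\emph{Step 1: every scheme gives an interpolant.} We factor the matrix $U$ by the singular value decompositions of its blocks and lift the factorization to Fock space, as is done for quadratic evolution operators in \cite{AV}. Write the first column of $U$ as $(\bar\zeta t, v)$, where $0 \leq t \leq 1$, $|\zeta| = 1$, and $v \in \mathbb{C}^m$ has length $r = \sqrt{1-t^2}$. Choose a unitary $V$ with $V(r,0,\dots,0)^\top = v$. Then
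\[
	U = (\bar\zeta\oplus V)(R_t\oplus I_{m-1})(1\oplus W), \quad R_t = \begin{pmatrix} t & -r \\ r & t\end{pmatrix},
\]
for some unitary $W$, because the product of the first two factors has the same first column as $U$.

The operator $\Gamma(R_t)$ sends $x^ky^n$ to $(tx+ry)^k(ty-rx)^n$. Its diagonal matrix elements are therefore
\begin{equation}\label{eq.def.f}
	f_k(n) = \sum_{j=0}^{\min(k,n)}\binom{k}{j}\binom{n}{j}(-r^2)^j t^{k+n-2j}.
\end{equation}
They are symmetric in $k$ and $n$ and have modulus at most one. For $t < 1$, the identity $\sum_k \binom{k}{j}t^{k-j}w^k = w^j(1-tw)^{-j-1}$ gives
\begin{equation}\label{eq.generating}
	\sum_{k\geq 0} f_k(n)w^k = \frac{b(w)^n}{1-tw}.
\end{equation}
Thus \eqref{eq.interp} is equivalent to
\begin{equation}\label{eq.moments}
	\sum_{n\geq 0} c_nf_k(n) = a_k\zeta^k, \quad 0 \leq k \leq N.
\end{equation}

Suppose that \eqref{eq.scheme} holds with $p = \lambda^2$, $\lambda > 0$. Let $A$ be a purification of $\rho$ in the tensor product of $\Fock_m$ with a reference space, on which all our operators act trivially. By \eqref{eq.scheme}, the vector $(1\otimes Q^{1/2})\Gamma(U)(\psi\otimes A)$ has the form $G_a\psi\otimes\xi$ with $\|\xi\| = \lambda$, and by linearity $\xi$ does not depend on $\psi$. The vector $B = Q^{1/2}\xi/\lambda$ has norm at most one, and
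\[
	\big\langle \ket{k}\otimes B,\ \Gamma(U)(\ket{k}\otimes A)\big\rangle = \lambda a_k,
\]
inner products being linear on the right. Expand in the first auxiliary mode:
\[
	\Gamma(W)A = \sum_n \ket{n}\otimes A_n, \quad \Gamma(V)^*B = \sum_n \ket{n}\otimes B_n.
\]
Put $c_n = \langle B_n, A_n\rangle$. Since $\Gamma(R_t)$ preserves the degree, and by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq.necessary}
	\sum_{n\geq 0} c_nf_k(n) = \lambda a_k\zeta^k \quad (0\leq k\leq N), \qquad \|c\|_1 \leq 1.
\end{equation}
If $t = 1$, then $f_k(n) = 1$ and $a$ is a geometric progression. Hence $t < 1$, and $\cost(a) \leq 1/\lambda$.

\medskip
\emph{Step 2: every interpolant gives a scheme.} The functions \eqref{eq.generating} with $n \leq N$ span the space of all $P(w)/(1-tw)^{N+1}$ with $\deg P \leq N$. Therefore the matrix $(f_k(n))_{k,n\leq N}$ is invertible. Truncating a solution of \eqref{eq.moments} and correcting its first $N+1$ entries, we see that $\cost(a)$ may be computed with finitely supported $c$.

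Fix such a $c$, with support $\mathcal{N}$. For any integer $E \geq \max\mathcal{N}$, take the two-mode unit vectors
\begin{equation}\label{eq.two.mode}
	A = \sum_{n\in\mathcal{N}}\frac{|c_n|^{1/2}}{\|c\|_1^{1/2}}\ket{n,E-n}, \quad B = \sum_{n\in\mathcal{N}}\frac{\bar c_n}{(|c_n|\,\|c\|_1)^{1/2}}\ket{n,E-n}.
\end{equation}
Let $\rho$ and $Q$ be the projections onto $A$ and $B$, and let $V = W = I$. By \eqref{eq.moments} this scheme realizes $G_a$ with probability $\|c\|_1^{-2}$, which proves \eqref{eq.formula}.

To obtain a counting scheme, choose positive integers $m_n$ for $n\in\mathcal{N}$, and let $M$ be their sum; if $\mathcal{N}$ has one element, take $M = 1$. Let $u = (u_0,\dots,u_{M-1})$ be the nondecreasing word in which $n$ occurs $m_n$ times. Its $M$ cyclic shifts $u^{(j)} = (u_j,u_{j+1},\dots,u_{j-1})$ are distinct, since a nonconstant nondecreasing word has exactly one cyclic descent. As ancilla we take the unit vector
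\[
	A = Z^{-1/2}\sum_{j=0}^{M-1}\frac{c_{u_j}}{m_{u_j}}\ket{u^{(j)}} \in \Fock_M, \quad Z = \sum_{n\in\mathcal{N}}\frac{|c_n|^2}{m_n}.
\]
Let $\Pi$ be the orthogonal projection onto those vectors of degree $|u|$ which are invariant under the cyclic shift of the $M$ modes. Then $\Pi\ket{u^{(j)}} = M^{-1/2}\Omega$ for every $j$, where $\Omega = M^{-1/2}\sum_j\ket{u^{(j)}}$ is a unit vector. The part of $\Gamma(R_t\oplus I)(\ket{k}\otimes\ket{u^{(j)}})$ with $|u|$ auxiliary photons is $f_k(u_j)\ket{k}\otimes\ket{u^{(j)}}$. Consequently, by \eqref{eq.moments},
\[
	(1\otimes\Pi)\Gamma(R_t\oplus I)(\ket{k}\otimes A) = (MZ)^{-1/2}a_k\zeta^k\,\ket{k}\otimes\Omega.
\]
Let $V$ be the discrete Fourier transform, which diagonalizes the cyclic shift. Then $Q = \Gamma(V)\Pi\Gamma(V)^*$ projects onto the span of the $\ket{\alpha}$ with
\[
	|\alpha| = |u|, \quad \sum_{j=0}^{M-1} j\alpha_j \equiv 0 \pmod M.
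\]
With $U = (\bar\zeta\oplus V)(R_t\oplus I)$ we have a counting scheme which realizes $G_a$ exactly, with probability $1/(MZ)$. As $m_n/M \to |c_n|/\|c\|_1$, this probability tends to $\|c\|_1^{-2}$.

\medskip
\emph{Step 3: the upper bound in \eqref{eq.asymptotic}.} Let $c$, $t$, $\zeta$ and $\lambda$ satisfy \eqref{eq.necessary}, and put $\tau = t\bar\zeta$. The function $H = \sum c_nb^n$ is bounded by one on the unit disc, and
\begin{equation}\label{eq.H}
	H(\bar\zeta w) = \lambda(1-\tau w)\sum_{k=0}^N a_kw^k + \BigO(w^{N+1}).
\end{equation}
Its Fej\'er means are also bounded by one. For $a = (1,\dots,1,\gamma)$, the mean with weights $(1-k/N)_+$ takes the value $\lambda(1+(1-\tau)(N-1)/2)$ at $w = 1$. Since $\Re(1-\tau)\geq 0$, we get
\begin{equation}\label{eq.Fejer}
	\lambda(1-t) \leq \lambda|1-\tau| \leq \frac{2}{N-1}.
\end{equation}

Fix $\eta > 0$. There is a real polynomial $S$, divisible by $(1-w^2)^2$, with
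\begin{equation}\label{eq.S}
	S(0) = 1, \qquad |S(w)| \leq (1+\eta)|1-w^2|^{1/2} \quad \text{for } |w| = 1.
\end{equation}
Indeed, $|1-z| \leq \frac{2}{1+\kappa}|1-\kappa z|$ for $|z| = 1$ and $0<\kappa<1$. So we may take $S(w) = (1-w^2)^2T(w^2)$, where $\kappa$ is close to $1$ and $T$ is a Taylor polynomial of $(1-\kappa z)^{-3/2}$ of high degree.

For $N \geq \deg S$, let $g(n)$ be the coefficient of $w^N$ in $S(w)b(w)^n/(1-tw)$. By \eqref{eq.necessary},
\begin{equation}\label{eq.dual}
	\lambda\,|\gamma - 1 + S(\bar\zeta)| = \Big|\sum_n c_ng(n)\Big| \leq \sup_n|g(n)|.
\end{equation}
We claim that, uniformly in $n \geq 0$ and $1/2 \leq t < 1$,
\begin{equation}\label{eq.flat}
	|g(n)| \leq (1+\eta+o(1))\sqrt{\frac{2}{\pi Nt}}, \quad N \to\infty.
\end{equation}

By Cauchy's formula and conjugation symmetry,
\[
	g(n) = \frac{1}{\pi}\Re\int_0^\pi D(\theta)e^{i\Phi(\theta)}\,d\theta, \quad D(\theta) = \frac{S(e^{i\theta})}{1-te^{i\theta}}, \quad e^{i\Phi(\theta)} = b(e^{i\theta})^ne^{-iN\theta}.
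\]
With $q = |1-te^{i\theta}|^2 \leq 4$ and $\beta = n(1-t^2)/N$, we have
\[
	\Phi' = N\Big(\frac{\beta}{q}-1\Big), \qquad \Phi'' = -N\,\frac{\beta}{q}\cdot\frac{2t\sin\theta}{q}.
\]
In particular $\Phi'$ is monotone on $(0,\pi)$. Because $|1-w| \leq 2|1-tw|$ on the circle and $(1-w^2)^2$ divides $S$, we have $|D| \leq C\sin\theta$ and $|D'|\leq C$, with $C$ depending only on $S$.

Let $I \subset (0,\pi)$ be a compact interval. On the subinterval where $\beta/q \leq 1/2$ we have $|\Phi'| \geq N/2$, and on the rest of $I$ we have $|\Phi''| \geq \frac18 N\sin\theta$. The first and second derivative tests of van der Corput \cite[Ch.~VIII, Prop.~2]{St} give
\begin{equation}\label{eq.vdC}
	\Big|\int_I e^{i\Phi}\,d\theta\Big| \leq C\big(N\min_I\sin\theta\big)^{-1/2}.
\end{equation}
For small $\varepsilon > 0$, take a smooth cutoff $0 \leq \chi\leq 1$ supported in $[\varepsilon/2,\pi-\varepsilon/2]$ and equal to one on $[\varepsilon,\pi-\varepsilon]$, with $|\chi'|\leq C/\varepsilon$. On a dyadic interval at distance $\delta$ from $\{0,\pi\}$, both the supremum and the variation of $(1-\chi)D$ are $\BigO(\delta)$. Integrating by parts against \eqref{eq.vdC} and summing over these intervals, we find
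\[
	\Big|\int_0^\pi(1-\chi)De^{i\Phi}\,d\theta\Big| \leq C\sqrt{\varepsilon/N},
\]
where $C$ depends only on $S$.

It remains to treat $\int\chi De^{i\Phi}\,d\theta$, and here constants may also depend on $\varepsilon$. On $[\varepsilon/4,\pi-\varepsilon/4]$ we have $q \geq q_0 > 0$, uniformly in $t$. If $\beta \notin [q_0/2,8]$, then $|\Phi'|\geq N/2$ there and the integral is $\BigO(1/N)$. Otherwise $(t,\beta)$ lies in the compact set $[1/2,1]\times[q_0/2,8]$. The derivatives of $\Phi/N$ and $\chi D$ are then uniformly bounded on this interval, and $\Phi''/N$ is bounded away from zero. If $\Phi'$ has no zero in $[\varepsilon/3,\pi-\varepsilon/3]$, then $|\Phi'|/N$ is bounded below on the support of $\chi$, and the integral is again $\BigO(1/N)$. If it has a zero $\theta_0$ there, then $q(\theta_0) = \beta$. In that case the stationary phase formula, in its uniform version \cite[Thm.~7.7.5]{Ho}, bounds the modulus of the integral by
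\[
	|D(\theta_0)|\sqrt{\frac{2\pi}{|\Phi''(\theta_0)|}} + \BigO(1/N) = \frac{|S(e^{i\theta_0})|}{\sqrt{2\sin\theta_0}}\sqrt{\frac{2\pi}{Nt}} + \BigO(1/N).
\]
The first factor on the right is at most $1+\eta$ by \eqref{eq.S}. Letting $N \to \infty$ and then $\varepsilon \to 0$ proves \eqref{eq.flat}.

Now consider any sequence of schemes with $N\to\infty$ and $\lambda\sqrt{N}$ bounded away from zero. By \eqref{eq.Fejer} we have $\tau\to 1$, so that $t \to 1$, $\zeta\to 1$ and $S(\bar\zeta)\to 0$. Then \eqref{eq.dual} and \eqref{eq.flat} give
\[
	\limsup\, \lambda\sqrt{N}\,|1-\gamma| \leq (1+\eta)\sqrt{2/\pi}.
\]
As $\eta$ is arbitrary, the upper bound follows.

\medskip
\emph{Step 4: the lower bound in \eqref{eq.asymptotic}.} For fixed $N$ we let the beam splitter become transparent. If $x \geq 0$ and $n = \lfloor x/(1-t^2)\rfloor$, then \eqref{eq.def.f} shows that, as $t\to 1$,
\begin{equation}\label{eq.Laguerre}
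	f_k(n) \to \ell_k(x) := e^{-x/2}\sum_{j=0}^k\binom{k}{j}\frac{(-x)^j}{j!}.
\end{equation}
Let $\Lambda_N$ be the largest value of $|y_N|$ over real combinations $\phi = \sum_{k\leq N}y_k\ell_k$ with $|\phi| \leq 1$ on $[0,4N]$. By the bipolar theorem in $\mathbb{R}^{N+1}$, the vector $(0,\dots,0,1/\Lambda_N)$ lies in the convex hull of the compact set of vectors $\pm(\ell_k(x))_{k \leq N}$, $0\leq x\leq 4N$. Since $\ell_k(0) = 1$ for all $k$, it follows that there are finitely many distinct $x_j \geq 0$ and complex $\mu_j$ with
\[
	a_k = \sum_j\mu_j\ell_k(x_j) \quad (0\leq k\leq N), \qquad \sum_j|\mu_j| \leq 1+|1-\gamma|\Lambda_N.
\]
Adding points of weight zero, we may assume that there are at least $N+1$ points, so that the matrix $(\ell_k(x_j))$ has rank $N+1$. By \eqref{eq.Laguerre}, for $t$ near $1$ and $\zeta = 1$ the system \eqref{eq.moments} has a solution supported at the integers $\lfloor x_j/(1-t^2)\rfloor$ whose entries tend to the $\mu_j$. Hence
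\begin{equation}\label{eq.cost.Lambda}
	\cost(a) \leq 1+|1-\gamma|\Lambda_N.
\end{equation}

To estimate $\Lambda_N$, take $\phi$ as above and regard it as an even function of $\theta$ through
\[
	x = 2N(1-\cos\theta) = N(2-z-z^{-1}), \quad z = e^{i\theta}.
\]
Then $\phi = e^{-N+N\cos\theta}P(z)$, where $P$ is a Laurent polynomial containing no powers below $z^{-N}$, and the coefficient of $z^{-N}$ is $y_NN^N/N!$. Put $\Psi = N(\theta+\sin\theta)$. The function
\[
	\Theta(z) = \phi e^{i\Psi} = e^{-N}e^{Nz}z^NP(z)
\]
is entire and is bounded by one on the circle. Write $\langle\,\cdot\,\rangle$ for the mean over $\theta \in [-\pi,\pi]$. The mean value property gives
\begin{equation}\label{eq.leading}
	\langle\phi\cos\Psi\rangle = \Theta(0) = \frac{y_N}{s_N}, \qquad s_N = \frac{N!\,e^N}{N^N}\sim\sqrt{2\pi N}.
\end{equation}

We next show that the higher harmonics are negligible. Fix $j \geq 1$, and let $\nu_N$ be the probability measure which gives the point $l/N$ the squared modulus of the $l$-th Fourier coefficient of $e^{ij\Psi}$. Its characteristic function at $s \in \mathbb{R}$ is
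\[
	\big\langle e^{ij(\Psi(\theta+s/N)-\Psi(\theta))}\big\rangle \to \big\langle e^{isj(1+\cos\theta)}\big\rangle, \quad N\to\infty.
\]
The limiting law gives no mass to the closed set $(-\infty,0]$, so $\nu_N((-\infty,0]) \to 0$. The functions $1$ and $\Theta$ have only nonnegative frequencies and have $L^2$ norm at most one. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq.harmonics}
	\langle\cos j\Psi\rangle \to 0, \qquad \langle\phi\cos(j+1)\Psi\rangle = \langle\Theta e^{ij\Psi}\rangle \to 0,
\end{equation}
uniformly in $\phi$.

Fix $M \geq 2$, and let $F(s) = 1+2\sum_{j=1}^{M-1}(1-j/M)\cos js \geq 0$ be the Fej\'er kernel. Since $|\phi|\leq 1$,
\[
	\big|\big\langle\phi\cdot(F(\Psi)-F(\Psi+\pi))\big\rangle\big| \leq \big\langle F(\Psi)+F(\Psi+\pi)\big\rangle.
\]
By \eqref{eq.leading} and \eqref{eq.harmonics}, this says that $4(1-1/M)|y_N|/s_N \leq 2+o(1)$. As $M$ is arbitrary, $\Lambda_N \leq (1+o(1))\sqrt{\pi N/2}$. Together with \eqref{eq.cost.Lambda} and \eqref{eq.formula}, this completes the proof.
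\end{proof}

The estimates in the proof have further consequences. The first is an explicit range in which Example \ref{ex.KLM} can be beaten.

\begin{corollary}\label{cor.17}
For every $N \geq 17$ there is a counting scheme which realizes the generalized nonlinear sign gate with probability greater than
\[
	\big(1+\sqrt{15N}\,\big)^{-2} > N^{-2}.
\]
\end{corollary}

\begin{proof}
By \eqref{eq.leading}, the Cauchy--Schwarz inequality and Bessel's integral,
\[
	\Lambda_N^2 \leq s_N^2\langle\cos^2\Psi\rangle = \tfrac12 s_N^2\big(1+J_{2N}(2N)\big).
\]
The classical bound $J_\nu(\nu) < 0.4474\,\nu^{-1/3}$ \cite[Eq.~10.14.2]{DLMF} gives $J_{2N}(2N) < 0.14$ for $N \geq 17$. Stirling's formula gives $s_N^2 \leq 2\pi Ne^{1/(6N)} < 6.35N$ in the same range. Hence $4\Lambda_N^2 < 15N < (N-1)^2$, and we conclude by \eqref{eq.cost.Lambda} and the Theorem.
\end{proof}

We next determine the effect of limiting the ancilla. For an integer $E$, let $p_N(E)$ be the supremum of the success probability for the generalized nonlinear sign gate over schemes in which $\rho$ is supported on states with at most $E$ photons.

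\begin{corollary}\label{cor.energy}
There is an absolute constant $C$ such that, for all $E \geq N \geq 2$,
\[
	\frac1C\min\Big\{\frac1N,\frac{E^2}{N^4}\Big\} \leq p_N(E) \leq C\min\Big\{\frac1N,\frac{E^2}{N^4}\Big\}.
\]
\end{corollary}

\begin{remark*}
The lower bound here uses the projection in \eqref{eq.two.mode}, which is of the kind allowed in \cite{SL,SA}. Converting it into a counting scheme takes additional photons.
\end{remark*}

\begin{proof}
The bound $C/N$ follows from the Theorem. If the ancilla has at most $E$ photons, then the sequence in \eqref{eq.necessary} is supported in $[0,E]$. The polynomial
\[
	h(z) = \big(1-\zeta t+(\zeta-t)z\big)\sum_nc_nz^n
\]
then has degree at most $E+1$, and its coefficients have $\ell^1$ norm at most $4$. For $z = b(w)$, the linear factor equals $(1-t^2)(1-\zeta w)/(1-tw)$. So \eqref{eq.necessary} gives $h(b(w)) = \lambda(1-t^2)(1-2\zeta^Nw^N)+\BigO(w^{N+1})$, that is,
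\begin{equation}\label{eq.h}
	h(z) = \lambda(1-t^2)\Big(1-2\zeta^N\frac{(t-z)^N}{(1-t^2)^N}\Big)+\BigO((z-t)^{N+1}).
\end{equation}
Since $|h^{(N)}(t)|/N! \leq 4\binom{E+1}{N}$, we obtain $\lambda \leq 2\binom{E+1}{N}(1-t^2)^{N-1}$. By \eqref{eq.Fejer} we have $1-t^2 \leq 4/((N-1)\lambda)$, and therefore
\[
	\lambda^N \leq 2\Big(\frac{e(E+1)}{N}\Big)^N\Big(\frac{4}{N-1}\Big)^{N-1}.
\]
Taking $N$-th roots gives $\lambda \leq CE/N^2$.

For the lower bound, by \eqref{eq.two.mode} it suffices to solve \eqref{eq.moments} with $c$ supported in $[0,E]$ and $\|c\|_1 = \BigO(\sqrt N+N^2/E)$. For $t = 0$ we have $f_k(n) = (-1)^k\delta_{kn}$, so there is a solution supported in $[0,N]$ with norm $N+1$. This settles the cases where $E \leq 24N$ or $N$ is bounded. By monotonicity in $E$, we may now assume that $N$ is large and $24N \leq E\leq N^{3/2}$. Take $\zeta = 1$ and
\[
	t = 1-\delta, \qquad \delta = 12N/E \in [12/\sqrt N,1/2].
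\]

For a finitely supported sequence $X$, define $c(X)_n = (1-t^2)\sum_kX_kf_k(n)$. By symmetry in \eqref{eq.generating}, the numbers $f_k(n)$, $n \geq 0$, are the Taylor coefficients of $b(z)^k/(1-tz)$. The change of variable $w = b(z)$ shows that these functions are orthogonal on the circle, with squared norm $1/(1-t^2)$. Hence
\[
	\sum_nc(X)_nf_k(n) = X_k, \qquad \|c(X)\|_2^2 = (1-t^2)\|X\|_2^2.
\]
Logarithmic differentiation of \eqref{eq.generating} gives
\[
	(1-t^2)nf_k(n) = (k+t^2(k+1))f_k(n)-t(k+1)f_{k+1}(n)-tkf_{k-1}(n).
\]
Thus $nc(X)_n = \sum_k(\mathcal{J}X)_kf_k(n)$, where
\[
	(\mathcal{J}X)_k = \delta(\delta k-t)X_k-t(X_{k+1}-X_k)-tk(X_{k+1}-2X_k+X_{k-1}).
\]
Carlson's inequality \cite{Ca} states that $(\sum_{n\geq1}|c_n|)^4 \leq \pi^2\sum|c_n|^2\sum n^2|c_n|^2$. Since $f_k(0) = t^k$, it yields
\[
	\|c(X)\|_1 \leq 2\|X\|_\infty+\big(\pi\|X\|_2\|\mathcal{J}X\|_2\big)^{1/2}.
\]
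If $X$ is a standard basis vector $e_k$ with $k\leq N$, the right side is $\BigO(\sqrt N)$. Next let $X^0_k = \chi(k/N)$, where $\chi$ is a fixed smooth function with values in $[0,1]$, equal to one on $(-\infty,1]$ and to zero on $[2,\infty)$. Then $(\mathcal{J}X^0)_k = \BigO(\delta^2N+\delta+1/N)$, so $\|c(X^0)\|_1 = \BigO(1+\delta N)$. It follows that $c(X^0-2e_N)$ solves \eqref{eq.moments} and has norm $\BigO(N^2/E)$.

It remains to remove the terms with $n > E$. On the circle $|z| = 1+\delta/2$ we have $|1-tz|\geq\delta/2$ and $|b(z)| \leq |b(1+\delta/2)| \leq 3$, so $|f_k(n)| \leq (2/\delta)3^k(1+\delta/2)^{-n}$. Also $(1+\delta/2)^{-E}\leq e^{-4N}$. For $X$ supported in $[0,2N]$, this gives
\[
	\sum_{n>E}|c(X)_n| \leq \frac{12}{\delta}9^Ne^{-4N}\|X\|_\infty \leq \sqrt N\,6^{-N}\|X\|_\infty.
\]
As $|f_k(n)| \leq 1$, truncating $c(X)$ at $E$ leaves an error $Y \in \mathbb{C}^{N+1}$ in the equations with $k \leq N$, where $\|Y\|_\infty \leq \sqrt N\,6^{-N}\|X\|_\infty$. We correct it by the truncation of $c(Y)$, and repeat. Since $\|c(Y)\|_1 \leq CN^{3/2}\|Y\|_\infty$, the corrections converge geometrically to an exact solution supported in $[0,E]$, and their total norm is $\BigO(1)$.
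\end{proof}

Although $1/N^2$ is not the right order for the sign gate, it is the right order for the hardest phase gates.

\begin{corollary}\label{cor.Kerr}
Every phase gate satisfies $p(a) \geq (N+1)^{-2}$. The Kerr gate $a_k = (-1)^{k(k-1)/2}$ satisfies $p(a) \leq (8+o(1))N^{-2}$.
\end{corollary}

\begin{proof}
The lower bound comes from $t = 0$, as above. For the Kerr gate, $a_k = \sigma i^k+\bar\sigma(-i)^k$ with $\sigma = (1-i)/2$. For $1\leq k\leq N$, the coefficient of $w^k$ in \eqref{eq.H} is therefore
\[
	\lambda\big(\sigma(1+i\tau)i^k+\bar\sigma(1-i\tau)(-i)^k\big).
\]
Evaluating the Fej\'er mean at $w = \mp i$ gives
\[
	\lambda\Big(\frac{N-1}{2\sqrt2}|1\pm i\tau|-\BigO(1)\Big) \leq 1,
\]
with an absolute implied constant. One of the two numbers $|1\pm i\tau|$ is at least one, and the result follows.
\end{proof}

\section{Further questions and details of the example}

Three questions are left open here. The first is the smallest $N$ for which $p_N > 1/N^2$; by Corollary \ref{cor.17} it is at most $17$. The second concerns ancillas which are products of single photons. Our upper bounds apply to them, but our constructions use entangled ancillas. The third is the corresponding problem for several signal modes, where the signal block of $U$ has several singular values. In particular, we do not decide whether Knill's probability $2/27$ for the controlled sign gate \cite{Kn02} is optimal.

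\begin{example}
We return to Example \ref{ex.KLM} and recover the value found in \cite{SA} from \eqref{eq.interp}. Take $\zeta = -1$ and $t = 2^{1/N}-1$, and look for $c$ supported in $[0,N-1]$. Then $h(z) = (1+t)(1-z)\sum c_nz^n$ has degree at most $N$, so \eqref{eq.interp} is equivalent to \eqref{eq.h} with $\lambda = 1$ and no remainder. Since $(1+t)^N = 2$, this equation has the solution
\[
	\sum_nc_nz^n = \frac{1-t}{1-z}\Big(1-\Big(\frac{z-t}{1-t}\Big)^N\Big) = \sum_{j=0}^{N-1}\Big(\frac{z-t}{1-t}\Big)^j.
\]
Its coefficients are
\[
	c_n = (1-t)^{1-N}\sum_{j=0}^{N-n-1}\binom{N}{j}(-t)^j.
\]
They are nonnegative, because $Nt \leq 1$ makes the terms of these alternating sums decrease in modulus. Setting $z = 1$ gives $\|c\|_1 = N$, and so the success probability is $1/N^2$. For $N = 2$ we find $t = \sqrt2-1$ and $c = (1-1/\sqrt2,\,1+1/\sqrt2)$.

In this family $t\sim(\log 2)/N$, so the beam splitter almost exchanges the signal with an auxiliary mode. The best schemes for large $N$ lie at the opposite end of the range. By \eqref{eq.Fejer}, any scheme with success probability comparable to $1/N$ has $1-t = \BigO(N^{-1/2})$, and by Corollary \ref{cor.energy} it makes up for this weak coupling with at least a multiple of $N^{3/2}$ auxiliary photons.
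\end{example}

\end{document}
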